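# RECURSIVE ESTIMATION OF TIME-AVERAGE VARIANCE CONSTANTS UNDER MINIMAL MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

Wu (2009) introduced an estimate of the time-average variance constant (TAVC) that can be updated with $O(1)$ memory, and proved its convergence for processes with $\alpha>2$ moments. We show that it converges almost surely with two moments only, under Hannan's condition and for every ergodic reversible Markov chain with finite TAVC. For regularly growing blocks we find the exact condition on their length. Strong consistency of the classical batched mean estimates follows under the same assumptions on the process. For $2<\alpha\le4$ we determine the exponent of the worst-case error and show that recursive estimates attain the minimax rate $n^{-\min\{1-2/\alpha,\,q/(2q+1)\}}$, where $q$ measures the decay of dependence. In particular, the rate $n^{-1/3}$ needs three moments rather than four. A central limit theorem and a law of the iterated logarithm are also obtained.

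**1. Introduction.** Consider a stationary ergodic sequence $(X_i)_{i\in\mathbb Z}$ with mean $\mu$ and covariances $\gamma(k)$. Confidence intervals for $\mu$ rest on the central limit theorem for the sample mean,

$$n^{1/2}(\bar X_n-\mu)\Rightarrow N(0,\sigma^2),\tag{1}$$

and so require an estimate of the TAVC $\sigma^2$. If sampling stops as soon as the interval is short enough, convergence of this estimate in probability does not guarantee the nominal coverage, whereas almost sure convergence does [Glynn and Whitt (1992)]. The classical batched mean estimates are

$$\frac{1}{L_n|\mathcal J_n|}\sum_{J\in\mathcal J_n}\Big(\sum_{i\in J}(X_i-\bar X_n)\Big)^2,\tag{2}$$

where $\mathcal J_n$ consists either of all intervals of length $L_n$ in $\{1,\dots,n\}$ or of the consecutive disjoint ones. They must be recomputed whenever $L_n$ changes.

Wu (2009) proposed a recursive version. His Theorem 1 gives convergence in $\mathcal L^{\alpha/2}$ for $\alpha>2$. His Theorem 2 and its corollaries give, for $2<\alpha\le4$ and dependence of order $q\le1$, the rate $n^{-(1-2/\alpha)2q/(2q+1)}$, and the same rate almost surely up to a factor $(\log n)^2$. Later recursive estimates have smaller bias or better constants; see Xiao and Wu (2011), Chan and Yau (2016, 2017) and Leung and Chan (2022). In the last of these papers, consistency still requires $\alpha>2$ and the exact rates require $\alpha\ge4$.

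The known strong laws for nonrecursive estimates also ask for more than (1). For batched means of geometrically or polynomially ergodic chains, Banerjee and Vats (2024), extending Jones et al. (2006), need more than $\alpha>2$ moments and $L_n=\lfloor n^\nu\rfloor$ with $\nu>\max(2/\alpha,1/2)$. The results of de Jong (2000) and Ge and Liu (2026) on lag-window estimates need more than two moments and a polynomial decay of dependence. With two moments, Liu and Wu (2010) proved $\mathcal L^1$ convergence of lag-window estimates, and Berg and Song (2023) proved strong consistency of a shape-constrained estimate for geometrically ergodic reversible chains.

We prove strong consistency under either of two standard conditions for (1), with no further assumption on the process (Theorem 1). For Harris ergodic reversible chains and square integrable functionals, it holds whenever (1) does. We then obtain the optimal rates for $2<\alpha\le4$ (Theorems 2 and 3) and the exact almost sure behavior (Theorem 4).

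Section 2 defines the estimates and Section 3 states the results. Section 4 treats the choice of blocks, and Section 5 gives applications. All proofs are in the Appendix.

We write $\|\xi\|_p=(\mathbb E|\xi|^p)^{1/p}$, $\|\xi\|=\|\xi\|_2$ and $x_+=\max(x,0)$. The relation $x_n\asymp y_n$ means that $x_n/y_n$ stays between two positive constants for large $n$. The positive constants $C$ (large) and $c_0$ (small) may change from line to line.

**2. Recursive TAVC estimates.** Let $1=a_1<a_2<\cdots$ be integers with $b_k=a_{k+1}-a_k\to\infty$, and let $B_k=\{a_k,\dots,a_{k+1}-1\}$. For $i\in B_k$ put $k_i=k$, $t_i=a_k$ and $l_i=i-t_i+1$. Define

$$W_i=\sum_{j=t_i}^i(X_j-\mu),\qquad V_n=\sum_{i=1}^nW_i^2,\qquad v_n=\sum_{i=1}^nl_i,\qquad L_n=\max_{i\le n}l_i.\tag{3}$$

Wu's estimate is $V_n/v_n$ if $\mu$ is known. Otherwise it is

$$\hat\sigma_n^2=\frac{V_n'}{v_n},\qquad V_n'=\sum_{i=1}^n\Big(\sum_{j=t_i}^i(X_j-\bar X_n)\Big)^2.\tag{4}$$

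His Algorithms 1 and 2 update these in $O(1)$ time and memory. The main example is

$$a_k=\lfloor ck^p\rfloor\quad\text{for all large }k,\qquad c>0,\ p>1,\tag{5}$$

for which $b_k\sim cpk^{p-1}$, $L_n\asymp n^{1-1/p}$ and $v_n\asymp nL_n$.

The bias of $\hat\sigma_n^2$ is in general of order $1/L_n$ at best. To benefit from faster decay of the covariances, we also use a bias-reduced estimate in the spirit of Xiao and Wu (2011):

$$\tilde\sigma_n^2=\frac1n\sum_{i,j=1}^n(X_i-\bar X_n)(X_j-\bar X_n)\mathbf 1_{|k_i-k_j|\le1}.\tag{6}$$

The double sum is a quadratic polynomial in $\bar X_n$. Its three coefficients can be updated from the new observation and the sums and lengths of the current and previous blocks. Hence (6) also needs $O(1)$ time and memory per step.

**3. Convergence properties.** We assume that

$$X_i=g(\dots,\varepsilon_{i-1},\varepsilon_i)\in\mathcal L^2,\tag{7}$$

where $(\varepsilon_i)$ is stationary and ergodic. Independence of the $\varepsilon_i$ is not needed before Section 3.3. Let $\mathcal F_i=\sigma(\varepsilon_j,j\le i)$ and $\mathcal P_i=\mathbb E(\cdot|\mathcal F_i)-\mathbb E(\cdot|\mathcal F_{i-1})$.

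3.1. *Representations of $\sigma$.* We use either of the following conditions.

**(H)** $\mathbb E(X_0|\mathcal F_{-\infty})=\mu$ and $\sum_{j\ge0}\|\mathcal P_0X_j\|<\infty$.

**(KV)** $(\varepsilon_i)$ is a reversible Markov chain with transition operator $P$, $X_i=h(\varepsilon_i)$, and the spectral measure $\nu_h$ of $h-\mu$ with respect to $P$ satisfies $\int(1-x)^{-1}\nu_h(dx)<\infty$.

Each implies (1) with $\sigma^2=\lim n\operatorname{var}(\bar X_n)$; the conditions go back to Hannan (1979) and Kipnis and Varadhan (1986). Under (H), $\sigma=\|\sum_{j\ge0}\mathcal P_0X_j\|$. For a reversible chain the limit always equals $\int(1+x)(1-x)^{-1}\nu_h(dx)$, so (KV) says only that it is finite.

3.2. *Moment and almost sure convergence.*

**THEOREM 1.** *Assume* (H) *or* (KV).

(i) *If $L_n^2=o(v_n)$, then $V_n/v_n$ and $\hat\sigma_n^2$ converge to $\sigma^2$ in $\mathcal L^1$.*

(ii) *They converge to $\sigma^2$ almost surely if*

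$$nL_n=O(v_n)\tag{8}$$

*and*

$$\sum_{n=1}^\infty n^{-1}\exp(-\epsilon n/L_n)<\infty\qquad\text{for every }\epsilon>0.\tag{9}$$

*In particular, this holds for every sequence* (5).

(iii) *Conversely, if $V_n/v_n\to1$ almost surely for i.i.d. standard normal $X_i$, then* (9) *holds.*

The condition in (i) is equivalent to condition (15) of Wu (2009), so (i) contains the endpoint $\alpha=2$ of his Theorem 1.

**REMARK 1.** Condition (9) holds if $L_n=o(n/\log\log n)$ and fails if $L_n\asymp n/\log\log n$. Condition (8) says that the average window is comparable to the longest one. Under (8), $V_n/v_n$ is thus strongly consistent for all processes satisfying (H) or (KV) exactly when it is so for Gaussian white noise. Condition (8) cannot be deleted, even for i.i.d. data and nondecreasing $b_k$; see Section A.6.

**COROLLARY 1.** *Assume* (H) *or* (KV). *Let the batch length $L_n$ in* (2) *be nondecreasing, with $L_n\to\infty$, $L_{2n}=O(L_n)$ and $L_n=o(n/\log n)$. Then both versions of* (2) *converge to $\sigma^2$ almost surely. This covers $L_n=\lfloor n^\nu\rfloor$ for every $0<\nu<1$.*

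3.3. *Convergence rates.* Now let the $\varepsilon_i$ be i.i.d., let $X_i\in\mathcal L^\alpha$ with $2<\alpha\le4$, and put $\beta=1-2/\alpha$. The physical dependence measure of Wu (2005) is $\delta_\alpha(j)=\|X_j-X_j'\|_\alpha$, where $X_j'$ is obtained from $X_j$ by replacing $\varepsilon_0$ with an independent copy. Set

$$\Theta_m=\sum_{j\ge m}\delta_\alpha(j),\qquad \Delta_L=\sum_{j\ge0}\min(j+1,L)^{\beta/2}\delta_\alpha(j).\tag{10}$$

For $q>0$ and $0\le s\le q$, let $\mathcal C=\mathcal C(\alpha,s,q)$ be the class of all such processes with

$$\sum_{j\ge0}(j+1)^s\delta_\alpha(j)\le1,\qquad\sum_{j\ge0}(j+1)^q\|\mathcal P_0X_j\|\le1.$$

Up to scaling, $s=0$ gives the hypotheses of Theorem 2(i) and (iii) of Wu (2009), and $s=q$ gives the sufficient condition stated after that theorem.

**THEOREM 2.** (i) *If $\Theta_0<\infty$, then for every sequence $(a_k)$ and every $n$,*

$$\|V_n-\mathbb EV_n\|_{\alpha/2}\le C_\alpha L_n\big[\Theta_0^2(nL_n)^{1/2}+\Delta_{L_n}^2n^{2/\alpha}\big],\tag{11}$$

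*where $C_\alpha$ depends only on $\alpha$.*

(ii) *Assume* (5) *and $q\le1$. Let $r_n=L_n^{-q}+(L_n/n)^{1/2}+n^{-\beta}L_n^{(\beta-2s)_+}$. For large $n$,*

$$\frac{c_0r_n}{(\log n)^3}\le\sup_{\mathcal C}\|\hat\sigma_n^2-\sigma^2\|_{\alpha/2}\le Cr_n.\tag{12}$$

*If $2s\ge\beta$, the logarithm can be omitted.*

**THEOREM 3.** *Let $q>0$ and $\min(q,\beta)/2\le s\le q$. Then*

$$\inf_T\sup_{\mathcal C}\|T(X_1,\dots,X_n)-\sigma^2\|_{\alpha/2}\asymp n^{-\min\{\beta,\,q/(2q+1)\}},\tag{13}$$

*where the infimum is over all estimates, recursive or not. With $p=1+1/(2q)$ in* (5), *this rate is attained by $\hat\sigma_n^2$ if $q\le1$, and by $\tilde\sigma_n^2$ for every $q$.*

**REMARK 2.** Wu's rate is $n^{-q\beta/(q+1/2)}$. Under his hypotheses ($s=0$), Theorem 2 with $p=1+\beta/q$ gives $n^{-q\beta/(q+\beta)}$. This is faster for every $\alpha<4$, and no choice of $p$ gives a better exponent. For $\alpha=3$ and $q=1$, the exponent improves from $2/9$ to $1/4$, and to the minimax value $1/3$ once $s\ge1/6$. For $s<\min(q,\beta)/2$ we do not determine the minimax rate over all estimates.

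**THEOREM 4.** *Assume* (5), *$2<\alpha<4$ and $\Delta_\infty<\infty$. Let $\alpha_p=4p/(2p-1)$.*

(i) *If $\alpha<\alpha_p$, then $V_n-\mathbb EV_n=o(v_nn^{-\beta})$ almost surely.*

(ii) *If $\alpha\ge\alpha_p$ and $\sigma>0$, let $\Sigma_n=\sigma^2p^2c^{3/(2p)}(12p-9)^{-1/2}n^{2-3/(2p)}$. Then*

$$\frac{V_n-\mathbb EV_n}{\Sigma_n}\Rightarrow N(0,1),\qquad\limsup_{n\to\infty}\frac{\pm(V_n-\mathbb EV_n)}{\Sigma_n\sqrt{2\log\log n}}=1\quad\text{almost surely}.\tag{14}$$

*Both parts also hold for $V_n'-\mathbb EV_n$.*

**REMARK 3.** The moment conditions are sharp. Let $X_i$ be i.i.d. and symmetric with finite variance, and let $\mathbb E|X_0|^\alpha=\infty$ for some $\alpha<\alpha_p$. Then the conclusion of (i) and the law of the iterated logarithm both fail; see Section A.6. Wu (2009) identified $\Sigma_n$ as the asymptotic standard deviation of $V_n$ when $\alpha>4$.

**4. Implementation issues.** The optimal exponent $p=1+1/(2q)$ does not involve $\alpha$, so one need not know how many moments exist. To choose $c$ when $q=1$ and $p=3/2$, suppose that $\sigma>0$, $\sum(j+1)^{1/6}\delta_3(j)<\infty$ and $\sum j\|\mathcal P_0X_j\|<\infty$. Let $\theta=-2\sum_{k\ge1}k\gamma(k)$. As in Section 4 of Wu (2009), $\mathbb EV_n-v_n\sigma^2=n\theta+o(n)$ and $v_n\sim9c^{2/3}n^{4/3}/16$. Since $\alpha_p=3$, Theorem 4 gives

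$$n^{1/3}(\hat\sigma_n^2-\sigma^2)\Rightarrow N\Big(\frac{16\theta}{9c^{2/3}},\ \frac{16c^{2/3}\sigma^4}{9}\Big).$$

If $\theta\ne0$, the second moment of the limit is smallest at $c=4\sqrt2|\theta|/(3\sigma^2)$. This is the value that Wu derived from the mean squared error for $\alpha>4$. It therefore remains appropriate with three moments, although the mean squared error may then be infinite.

**5. Applications.**

5.1. *Markov chains.* Let $(\varepsilon_i)$ be a reversible, aperiodic, positive Harris recurrent chain on a Polish space, with invariant law $\pi$. Let $X_i=h(\varepsilon_i)$ with $\pi(h^2)<\infty$. Brown, Rosenthal and Zhou (2026) proved that, for such a chain in stationarity, (1) forces $\lim n\operatorname{var}(\bar X_n)<\infty$. So Theorem 1 and Corollary 1 apply *whenever the central limit theorem holds*. No rate of ergodicity is needed.

The almost sure statements hold for every initial law. Indeed, the square root of each estimate is a seminorm of the data which tends to zero on finitely supported sequences. Convergence to $\sigma^2$ is therefore a tail event. Its probability does not depend on the initial law, because the chain converges to $\pi$ in total variation.

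For a nonreversible chain, (H) holds if $\sum_j\|P^j(h-\mu)\|_{L^2(\pi)}<\infty$. For vector-valued $h$, strong consistency of the covariance matrix estimates follows by polarization.

5.2. *Linear processes.* Let $X_i=\phi(\sum_{j\ge0}\kappa_j\varepsilon_{i-j})$, where $\phi$ is Lipschitz and the $\varepsilon_i\in\mathcal L^\alpha$ are i.i.d. Then $\|\mathcal P_0X_j\|\le\delta_\alpha(j)=O(|\kappa_j|)$. Strong consistency thus needs only $\alpha=2$ and $\sum|\kappa_j|<\infty$. If $\alpha=3$ and $\sum j|\kappa_j|<\infty$, the choice $p=3/2$ gives the rate $n^{-1/3}$ and, when $\sigma>0$, the limit laws (14).

## APPENDIX

We may take $\mu=0$. Intervals are intervals of integers. For a sequence $x$, write

$$S_J(x)=\sum_{j\in J}x_j,\qquad M_I(x)=\max_{J\subset I}|S_J(x)|,\qquad(\nabla x)_i=x_i-x_{i-1},$$

where the maximum is over subintervals. By Schwarz's inequality,

$$Y_k:=\sum_{i\in B_k}W_i^2\ge\frac1{b_k}\Big(\sum_{j\in B_k}(a_{k+1}-j)X_j\Big)^2.\tag{15}$$

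**A.1. Proof of Theorem 1.** We prove a maximal inequality and use it to reduce the problem to bounded martingale differences. Cuny (2015) used this scheme for the law of the iterated logarithm under (H).

Let $1\le m_d\le2^d$, $d\ge0$, be integers with $\sum_d\exp(-2^d/m_d)<\infty$. Let $\mathcal I_d$ be the partition of $(-2^d,2^d]$ induced by the cells $((k-1)m_d,km_d]$, $k\in\mathbb Z$. Define

$$\mathcal N(x)=\sup_{d\ge0}\Big(2^{-d}\sum_{I\in\mathcal I_d}M_I(x)^2\Big)^{1/2}.$$

This is a seminorm, possibly infinite, and it is invariant under the reflection $i\mapsto1-i$.

**LEMMA 1.** *Every stationary martingale difference sequence $D$ of the form* (7) *satisfies $\mathbb E\mathcal N(D)\le C\|D_0\|$, where $C$ depends only on $(m_d)$.*

Step 2 below was suggested by the weak type inequality for ergodic square functions of Jones, Ostrovskii and Rosenblatt (1996). We argue directly, using the stationary queue of Loynes (1962).

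PROOF. Let $\|D_0\|=1$, $f_i=D_i^2+\mathbb E(D_i^2|\mathcal F_{i-1})$ and $\lambda>2=\mathbb Ef_0$. Put

$$Q_i=\sup_{j\le i}\sum_{j<u\le i}(f_u-\lambda).$$

This sequence is finite, nonnegative, stationary and adapted, and $Q_i=(Q_{i-1}+f_i-\lambda)_+$. Let $\mathcal E$ be the event that $S_{(0,i]}(f)\le\lambda i$ and $S_{(-i,0]}(f)\le\lambda i$ for all $i\ge1$. The maximal ergodic theorem gives

$$\mathbb P(\mathcal E^c)\le4/\lambda,\qquad\mathbb P(Q_0>0)\le2/\lambda.$$

On $\mathcal E$ we have $Q_0=0$ and $Q_i\le\lambda|i|$ for all $i\in\mathbb Z$. For $i<0$ this is because $Q$ falls by at most $\lambda$ per step.

Fix $I=(a,b]\in\mathcal I_d$ and write $y=\lambda2^d$. Define the stopping times

$$\rho=\inf\{i\in I:S_{(a,i]}(f)>\lambda m_d\},\qquad\tau=\min(b,\inf\{i\ge a:Q_i>y\}),$$

and the variables

$$A_I=\max_{i\in I,\,i<\rho}|S_{(a,i]}(D)|,\qquad R_I=\max_{\rho<i\le\tau}|S_{(\rho,i]}(D)|,\qquad w_I=\sum_{\rho<i\le\tau}f_i.$$

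Empty maxima and $D_\infty$ are taken to be zero. On $\mathcal E$ we have $\tau=b$, and hence

$$M_I(D)\le2(A_I+|D_\rho|+R_I),\qquad\sum_{I\in\mathcal I_d}(D_\rho^2+w_I)\le2y.\tag{16}$$

*Step 1: the sums before $\rho$.* The inequality $\exp(x-x^2/2)\le1+x+x^2/2$ shows that $\exp\{tS_{(a,i]}(D)-t^2S_{(a,i]}(f)/2\}$ is a supermartingale for each real $t$; compare Delyon (2009). Its maximal inequality gives $\mathbb P(A_I^2>x\lambda m_d|\mathcal F_a)\le2\exp(-x/2)$. Thus $\mathbb E[\exp\{A_I^2/(4\lambda m_d)\}|\mathcal F_a]\le3$. There are at most $4\cdot2^d/m_d$ cells, so successive conditioning yields, for $x\ge24$,

$$\sum_d\mathbb P\Big(\sum_{I\in\mathcal I_d}A_I^2>x\lambda2^d\Big)\le\sum_d\exp\{-(x/4-5)2^d/m_d\}\le C\exp(-x/4).\tag{17}$$

*Step 2: the variance after $\rho$.* Let $\omega_I=\min(w_I/y,1)$ and $\Psi(x)=\min(x/y,2)^2$. If $w_I>0$, then $Q_a\le y$ and

$$Q_\tau\ge Q_a+S_{(a,\tau]}(f)-\lambda m_d\ge Q_a+w_I,$$

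so that $\omega_I^2\le\Psi(Q_\tau)-\Psi(Q_a)$. In every case, therefore, $\omega_I^2\le\sum_{i\in I}[\Psi(Q_i)-\Psi(Q_{i-1})]_+$. Since $\Psi(Q_i)$ is bounded and stationary, its mean increase equals its mean decrease. Using $Q_1\ge Q_0-\lambda$, we get

$$\mathbb E[\Psi(Q_1)-\Psi(Q_0)]_+=\mathbb E[\Psi(Q_0)-\Psi(Q_1)]_+\le2\lambda y^{-2}\,\mathbb E(Q_0\mathbf 1_{Q_0\le3y}).$$

Sum over the $2^{d+1}$ sites, and then sum the geometric series in $d$:

$$\sum_d\sum_{I\in\mathcal I_d}\mathbb E\omega_I^2\le4\,\mathbb E\sum_d\frac{Q_0}{\lambda2^d}\mathbf 1_{Q_0\le3\lambda2^d}\le24\,\mathbb P(Q_0>0)\le\frac{48}\lambda.\tag{18}$$

*Step 3: the sums after $\rho$.* We use Theorem 21.1 of Burkholder (1973). Let $\Phi$ be continuous and nondecreasing, with $\Phi(0)=0$ and $\Phi(2x)\le C'\Phi(x)$. If a martingale has maximal function $R$, conditional square function $s$ and largest absolute increment $D^*$, then $\mathbb E\Phi(R)\le C\mathbb E\Phi(s)+C\mathbb E\Phi(D^*)$, where $C$ depends only on $C'$.

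Apply this to the differences $D_i\mathbf 1_{\rho<i\le\tau}$, $i\in I$, multiplied by the indicator of any event in $\mathcal F_a$. Both $s^2$ and $(D^*)^2$ are at most $w_I$. Take $\Phi(x)=\min(x^2/y,1)$ and then its square. For $\zeta_I=\min(R_I^2/y,1)$ and an absolute constant $C_1$, this gives

$$\mathbb E(\zeta_I|\mathcal F_a)\le C_1\mathbb E(\omega_I|\mathcal F_a),\qquad\mathbb E\zeta_I^2\le C_1\mathbb E\omega_I^2.$$

The variable $\chi_I=\zeta_I-C_1\omega_I$ is $\mathcal F_b$-measurable and is at most the martingale difference $\chi_I-\mathbb E(\chi_I|\mathcal F_a)$. By Chebyshev's inequality,

$$\mathbb P\Big(\sum_{I\in\mathcal I_d}\chi_I>1\Big)+\sum_{I\in\mathcal I_d}\mathbb P(\zeta_I=1)\le C\sum_{I\in\mathcal I_d}\mathbb E\omega_I^2.$$

By (16) and (18), outside an event of probability $C/\lambda$ we have $\sum_{I\in\mathcal I_d}R_I^2\le(1+2C_1)\lambda2^d$ for all $d$.

Combining this with (16) and (17) gives $\mathbb P(\mathcal N(D)^2>Cx\lambda)\le C/\lambda+C\exp(-x/4)$. With $x=\lambda^{1/2}$ we obtain $\mathbb P(\mathcal N(D)>t)\le Ct^{-4/3}$, which proves the lemma. □

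For a stationary sequence $Z$, put

$$|Z|_*=\mathbb E\mathcal N(Z)+\sup_{l\ge1}l^{-1/2}\|S_{(0,l]}(Z)\|.$$

**LEMMA 2.** *Assume* (H) *or* (KV), *and let $\eta>0$. Then $X=D+\nabla u+Z$, where $D$ is a bounded stationary martingale difference sequence, $u$ is bounded and stationary, and $|Z|_*\le\eta$. Consequently $|\sigma-\|D_0\||\le\eta$.*

PROOF. By Fatou's lemma, $|\cdot|_*$ is lower semicontinuous under coordinatewise $\mathcal L^2$ convergence. Lemma 1 gives $|D|_*\le C\|D_0\|$ for martingale differences and, by reflection, for reversed martingale differences. Moreover $\mathcal N(\nabla u)^2\le8\sup_d2^{-d}\sum_{|i|\le2^d}u_i^2$, so the maximal ergodic theorem gives $|\nabla u|_*\le C\|u_0\|$. We can approximate $D_i$ in $\mathcal L^2$ by $\mathcal P_i(D_i\mathbf 1_{|D_i|\le t})$ and $u_i$ by $u_i\mathbf 1_{|u_i|\le t}$. It therefore suffices to find $D$ and $u$ in $\mathcal L^2$.

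Under (H), $X_i=\sum_{j\ge0}\mathcal P_{i-j}X_i$. The $j$th term is a shift of the martingale difference sequence $(\mathcal P_iX_{i+j})_i$, and so differs from it by a sequence $\nabla u$. The sum over $j>m$ has seminorm at most $C\sum_{j>m}\|\mathcal P_0X_j\|$, which tends to zero.

Under (KV) we use the forward–backward martingale decomposition; see L. Wu (1999). Write $\sigma^2(h)$ for the TAVC of $h$. Suppose first that $h=\varphi-P\varphi$ with $\varphi$ square integrable. Then

$$D_i=\varphi(\varepsilon_i)-P\varphi(\varepsilon_{i-1}),\qquad D_i'=\varphi(\varepsilon_{i-1})-P\varphi(\varepsilon_i)$$

are forward and reversed martingale differences, both of norm $\sigma(h)$. With $u_i=-P\varphi(\varepsilon_i)$ we have

$$X=D+\nabla u,\qquad2X=D+D'+\nabla X.$$

The second identity gives $|X|_*\le C(\sigma(h)+\|h\|)$.

For general $h$, the spectral projections $h_m=\mathbf 1_{[-1,1-1/m]}(P)h$ have this special form, and $\sigma(h-h_m)+\|h-h_m\|\to0$. By lower semicontinuity, the bound on $|X|_*$ extends to every $h$ satisfying (KV). Apply it to $h-h_m$, and apply the first identity to $h_m$.

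The last assertion follows from $\sigma=\lim l^{-1/2}\|S_{(0,l]}(X)\|$. □

We treat (2) and (3) together. Consider $T_n(x)=\sum_Jc_n(J)S_J(x)^2$, where $J$ runs over the intervals in $[1,n]$ of length at most $L_n$, $c_n(J)\ge0$ and $\sum_Jc_n(J)|J|=1$. Since $T_n^{1/2}$ is a seminorm,

$$|T_n(X-\bar X_n)^{1/2}-T_n(X)^{1/2}|\le L_n^{1/2}|\bar X_n|.\tag{19}$$

Call an infinite set $\mathbb S\subset\mathbb N$ *admissible* if $\sum_{n\in\mathbb S}\exp(-\epsilon n/L_n)<\infty$ for all $\epsilon>0$. For nondecreasing $L_n$,

$$\exp(-2\epsilon n/L_n)\le2\sum_{i=n}^{2n}i^{-1}\exp(-\epsilon i/L_i).$$

So (9) makes $\{\lceil r^j\rceil:j\ge0\}$ admissible for every $r>1$.

**LEMMA 3.** *Assume* (H) *or* (KV). *Let $L_n\le n$ be nondecreasing and unbounded, with $L_{2n}=O(L_n)$ and* (9). *Suppose that the intervals $J$ ending in any $L_n$ consecutive integers have total weight $\sum c_n(J)\le C/n$. Then $L_n\bar X_n^2\to0$ almost surely, and $T_n(X)\to\sigma^2$ almost surely along each admissible set.*

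PROOF. Take $m_d=L_{2^d}$. If $2^{d-1}<n\le2^d$, each $J$ lies in two adjacent cells of $\mathcal I_d$, and $[1,n]$ meets at most $2^{d+1}/m_d$ cells. The weight condition and Schwarz's inequality give

$$T_n(x)+L_n\bar x_n^2\le C\mathcal N(x)^2.$$

For bounded $u$ and $x=\nabla u$, the left side is $O(1/L_n)$. Suppose that the lemma holds for bounded martingale differences. Then Lemma 2 gives $\mathbb E\limsup|T_n(X)^{1/2}-\sigma|\le C\eta$ along the admissible set, and $\mathbb E\limsup L_n^{1/2}|\bar X_n|\le C\eta$. As $\eta$ is arbitrary, it remains to treat a bounded martingale difference sequence $D$.

By Azuma's maximal inequality, the probability that $L_n\bar D_n^2>\epsilon$ for some $n\in(2^{d-1},2^d]$ is at most $2\exp(-c_0\epsilon2^d/m_d)$. This is summable.

Let $\Lambda_n(x)=\sum_Jc_n(J)S_J(x)$. We have $|\Lambda_n(x)|\le Cn^{-1}\sum_{i=1}^n|x_i|$, and $\Lambda_n(\nabla u)\to0$ for bounded $u$. By ergodicity, the variables $(\nabla u)_0$ with $u$ bounded and stationary are dense among the centered variables in $\mathcal L^1$. Birkhoff's theorem, applied to the approximation error, shows that $\Lambda_n(D^2)\to\mathbb ED_0^2$ almost surely.

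Finally, write $L=L_n$ and

$$T_n(D)-\Lambda_n(D^2)=\frac Ln\sum_{k=1}^{\lceil n/L\rceil}\eta_k,$$

where $\eta_k$ collects the intervals ending in $((k-1)L,kL]$. Then $\eta_k$ is $\mathcal F_{kL}$-measurable, $\mathbb E(\eta_k|\mathcal F_{(k-2)L})=0$ and $|\eta_k|\le C+CM_{((k-2)L,kL]}(D)^2/L$. Azuma's inequality bounds a conditional exponential moment of $|\eta_k|$ uniformly. Hence $\mathbb E[\exp(t\eta_k)|\mathcal F_{(k-2)L}]\le\exp(Ct^2)$ for $|t|\le c_0$. Treating even and odd $k$ separately, we get for $0<\epsilon<1$

$$\mathbb P(|T_n(D)-\Lambda_n(D^2)|>\epsilon)\le4\exp(-c_0\epsilon^2n/L_n).$$

The Borel–Cantelli lemma completes the proof. □

We now prove Theorem 1. Give weight $1/v_n$ to each interval $[t_i,i]$, $i\le n$, so that $T_n(X)=V_n/v_n$.

(i) Apply Lemma 2 with $m_d=1$. Then $\mathbb ET_n(Z)\le\eta^2$, and $T_n(\nabla u)=O(n/v_n)\to0$ because $b_k\to\infty$. The mean ergodic theorem gives $\|S_J(D^2)-|J|\mathbb ED_0^2\|_1\le\epsilon|J|+C_\epsilon$, so $\Lambda_n(D^2)\to\mathbb ED_0^2$ in $\mathcal L^1$. The contributions of different blocks to $T_n(D)-\Lambda_n(D^2)$ are orthogonal, and $\|S_J(D)\|_4^2\le C|J|$. Thus

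$$\|T_n(D)-\Lambda_n(D^2)\|^2\le Cv_n^{-2}\sum_k|B_k\cap[1,n]|^4\le CL_n^2/v_n\to0.$$

It follows that $T_n(X)^{1/2}\to\sigma$ in $\mathcal L^2$. By (19) the same holds for $\hat\sigma_n$, since $L_n/n\le L_n^2/v_n\to0$.

(ii) By (8), $v_n\ge2\kappa nL_n$ for some $\kappa>0$. With $n'=\lceil(1-\kappa)n\rceil$ we also have $v_n\le nL_{n'}+\kappa nL_n$. So $L_{n'}\ge\kappa L_n$, and iteration gives $L_{2n}=O(L_n)$. The weight condition of Lemma 3 follows from (8). Hence $V_n/v_n\to\sigma^2$ almost surely along $n_j=\lceil r^j\rceil$, for each $r\in(1,2)$. Now $V_n$ is nondecreasing, and for large $j$

$$v_{n_{j+1}}-v_{n_j}\le(n_{j+1}-n_j)L_{n_{j+1}}\le C(r-1)v_{n_j},$$

with $C$ independent of $r$. Letting $r\downarrow1$ gives convergence along all $n$. For $\hat\sigma_n^2$, use (19).

(iii) Call $k$ a record if $b_k=\max_{i\le k}b_i$. For a record, $v_{a_{k+1}-1}\le a_{k+1}b_k$. So $Y_k-\mathbb EY_k=o(a_{k+1}b_k)$ almost surely along the records. We have $\mathbb EY_k\le b_k^2$, and (15) gives $Y_k\ge b_k^2\xi_k^2/3$ with $\xi_k$ i.i.d. standard normal. Since $\mathbb P(\xi_k^2>x)\ge c_0\exp(-x)$, the second Borel–Cantelli lemma yields

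$$\sum_{k\text{ record}}\exp(-\epsilon a_k/b_k)<\infty\qquad\text{for all }\epsilon>0.$$

In particular $b_k/a_k\to0$ along the records. For each $n$ there is a record $k$ with $a_k\le n$ and $L_n\le b_k$. The series in (9) is therefore at most

$$\sum_{k\text{ record}}\ \sum_{n\ge a_k}n^{-1}\exp(-\epsilon n/b_k)\le C_\epsilon\sum_{k\text{ record}}\frac{b_k}{a_k}\exp(-\epsilon a_k/b_k)<\infty.\qquad\square$$

**A.2. Proof of Corollary 1.** Give weight $1/(L_n|\mathcal J_n|)$ to each $J\in\mathcal J_n$. Both choices of $\mathcal J_n$ satisfy the weight condition of Lemma 3. Since $L_n=o(n/\log n)$, condition (9) holds and $\mathbb N$ itself is admissible. Apply Lemma 3 and (19). □

**A.3. Proof of Theorem 2.** Write $\delta_j=\delta_\alpha(j)$ and $r=\alpha/2\in(1,2]$. Following Liu, Xiao and Wu (2013), whose Rosenthal inequality for sums involves the weights in (10), we decompose $X_i=\sum_{j\ge0}X_i^{(j)}$ with

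$$X_i^{(j)}=\mathbb E(X_i|\varepsilon_{i-j},\dots,\varepsilon_i)-\mathbb E(X_i|\varepsilon_{i-j+1},\dots,\varepsilon_i).$$

For fixed $j$ these are reversed martingale differences with $\|X_i^{(j)}\|_\alpha\le\delta_j$. The inequalities of Burkholder and Doob give, for real $h_i$,

$$\|M_I(X^{(j)})\|_\alpha\le C|I|^{1/2}\delta_j,\qquad\Big\|\sum_ih_iX_i\Big\|_\alpha\le C\Theta_0\Big(\sum_ih_i^2\Big)^{1/2}.\tag{20}$$

Fix an integer $L\ge1$ and let $\tilde X=\sum_{j<L}X^{(j)}$. In the next two lemmas, constants depend only on the orders of the moments involved.

**LEMMA 4.** *Let $I$ have length at most $2L$ and right end $b$. There are nonnegative functions $G,H$ of $(\varepsilon_i)_{b-5L<i\le b}$ such that*

$$M_I(\tilde X)\le G+H,\qquad\|G\|_\kappa\le C_\kappa L^{1/2}\Theta_0\ \ (2\le\kappa<\infty),\qquad\|H\|_\alpha\le CL^{1/\alpha}\Delta_L.$$

PROOF. Fix $j<L$ with $\delta_j>0$, and let $N=\lceil L/(j+1)\rceil\le2L/(j+1)$. Cover $I$ by $2N$ consecutive cells of length $j+1$ ending at $b$. Let $\xi_u$ and $\xi_u^*$ be the values of $S(X^{(j)})$ and $M(X^{(j)})$ on the $u$th cell. Cells of the same parity give i.i.d. pairs. By (20), $\|\xi_u^*\|_\alpha\le\nu_j:=C(j+1)^{1/2}\delta_j$. Put

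$$\eta_u=\xi_u^*\mathbf 1_{\xi_u^*>\nu_j\sqrt N},\qquad\bar\xi_u=\xi_u\mathbf 1_{\xi_u^*\le\nu_j\sqrt N}.$$

Then $|\mathbb E\bar\xi_u|\le\mathbb E\eta_u\le\nu_j/\sqrt N$. A subinterval of $I$ consists of whole cells and at most two partial ones. Hence $M_I(X^{(j)})\le G^{(j)}+H^{(j)}$, where

$$G^{(j)}=\max_{u'\le u''}\Big|\sum_{u=u'}^{u''}(\bar\xi_u-\mathbb E\bar\xi_u)\Big|+4\nu_j\sqrt N,\qquad H^{(j)}=\sum_u\eta_u.$$

The inequalities of Rosenthal and Doob give $\|G^{(j)}\|_\kappa\le C_\kappa\nu_j\sqrt N\le C_\kappa L^{1/2}\delta_j$.

Let $\eta_u'=\eta_u\mathbf 1_{\eta_u\in A}$ for a Borel set $A$. Since $N\mathbb P(\eta_u\ne0)\le1$, Hölder's inequality gives $(N\mathbb E\eta_1')^\kappa\le N\mathbb E(\eta_1')^\kappa$. Rosenthal's inequality for nonnegative variables then yields

$$\mathbb E\Big(\sum_u\eta_u'\Big)^\kappa\le C_\kappa N\,\mathbb E(\eta_1')^\kappa,\qquad\kappa\ge1.\tag{21}$$

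In particular, $\|H^{(j)}\|_\alpha\le CN^{1/\alpha}\nu_j\le CL^{1/\alpha}(j+1)^{\beta/2}\delta_j$. Sum over $j<L$. □

A *unit form on $I$* is a function $F(x)=\sum c(J,J')S_J(x)S_{J'}(x)$, summed over subintervals of $I$, with $\sum|c(J,J')|\le1$.

**LEMMA 5.** *For $1\le k\le K$, let $F_k$ be a unit form on $I_k=((k-2)L,kL]$, and let $R_k=F_k(X)-F_k(\tilde X)$. Then*

$$\Big\|\max_{K'\le K}\Big|\sum_{k\le K'}(R_k-\mathbb ER_k)\Big|\Big\|_r\le C\Theta_L\big[K^{1/2}L\Theta_0+(KL)^{2/\alpha}L^{\beta/2}\Delta_L\big],\tag{22}$$

$$\Big\|\sum_{k\le K}(F_k(X)-\mathbb EF_k(X))\Big\|_r\le C\big[K^{1/2}L\Theta_0^2+(KL)^{2/\alpha}\Delta_L^2\big].\tag{23}$$

PROOF. Say that $\xi$ has *size* $(a,b)$ if $\xi=\xi'+\xi''$ with $\|\xi'\|\le a$ and $\|\xi''\|_r\le b$. This property passes to conditional expectations and to variables of smaller absolute value. If $K$ martingale differences each have size $(a,b)$, their square function has $\mathcal L^r$ norm at most $K^{1/2}a+K^{1/r}b$. By the inequalities of Burkholder and Doob, the maximum of their partial sums has $\mathcal L^r$ norm at most

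$$C(K^{1/2}a+K^{2/\alpha}b).\tag{24}$$

By (20), $\|M_{I_k}(X-\tilde X)\|_\alpha\le CL^{1/2}\Theta_L\le CL^{1/\alpha}\Delta_L$. So $M_{I_k}(X)$ is also bounded by a sum $G+H$ with the norms in Lemma 4. Hölder's inequality, with $\kappa=2/\beta$, shows that for any $\xi\in\mathcal L^\alpha$,

$$\xi M_{I_k}(X)\text{ and }\xi M_{I_k}(\tilde X)\text{ have size }C\|\xi\|_\alpha\,(L^{1/2}\Theta_0,\ L^{1/\alpha}\Delta_L).\tag{25}$$

Also, $|F_k(x)-F_k(x')|$ is at most

$$[M_{I_k}(x)+M_{I_k}(x')]\sum|c(J,J')|\,\big(|S_J(x-x')|+|S_{J'}(x-x')|\big).\tag{26}$$

Let $\Pi_k=\mathbb E(\cdot|\mathcal F_{kL})-\mathbb E(\cdot|\mathcal F_{(k-1)L})$, so that $R_k-\mathbb ER_k=\sum_{u\ge0}\Pi_{k-u}R_k$. Put $\theta_u=\Theta_L$ for $u\le2$, and $\theta_u=\sum_{(u-2)L<j<(u+1)L}\delta_j$ for $u\ge3$. We claim that

$$\Pi_{k-u}R_k\text{ has size }CL^{1/2}\theta_u\,(L^{1/2}\Theta_0,\ L^{1/\alpha}\Delta_L).$$

For $u\le2$ this follows from (25) and (26). For $u\ge3$ we have $\Pi_{k-u}F_k(\tilde X)=0$. Let $X^*$ be obtained from $X$ by replacing the $\varepsilon_t$ with $(k-u-1)L<t\le(k-u)L$ by independent copies. Then

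$$\Pi_{k-u}R_k=\mathbb E[F_k(X)-F_k(X^*)|\mathcal F_{(k-u)L}].$$

Condition on all the other innovations and reveal these $\varepsilon_t$ one at a time. Burkholder's inequality gives, for $J\subset I_k$,

$$\|S_J(X-X^*)\|_\alpha\le C\Big[\sum_t\Big(\sum_{i\in J}\delta_{i-t}\Big)^2\Big]^{1/2}\le CL^{1/2}\theta_u.$$

Since (25) also holds for $X^*$, the claim follows from (26). Now apply (24) for each $u$ and use $\sum_u\theta_u\le6\Theta_L$. This proves (22).

By Lemma 4, $|F_k(\tilde X)|\le2G^2+2H^2$ has size $C(L\Theta_0^2,L^{2/\alpha}\Delta_L^2)$. The $F_k(\tilde X)$ are independent within each residue class of $k$ modulo 3. So (24), (22) and $L^{\beta/2}\Theta_L\le\Delta_L$ give (23). □

Part (i) of Theorem 2 is (23) with $L=L_n$, $K=\lceil n/L\rceil$ and $F_k(X)=L^{-1}\sum W_i^2$, the sum being over $(k-1)L<i\le\min(kL,n)$.

*Upper bound in* (ii). Let $U_n=\sum_{i\le n}l_iW_i$, a combination of $X_1,\dots,X_n$ with coefficients in $[0,L_n^2]$. By (20),

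$$V_n'-V_n=-2U_n\bar X_n+\bar X_n^2\sum_{i\le n}l_i^2,\qquad\|V_n'-V_n\|_r\le C\Theta_0^2L_n^2.\tag{27}$$

Centering thus changes the estimate by $O(L_n/n)$, which is negligible for both bounds in (12). We may work with $V_n/v_n$.

Orthogonality of the projections gives $|\gamma(j)|\le\sum_{i\ge0}\|\mathcal P_0X_i\|\|\mathcal P_0X_{i+j}\|$. Hence, on $\mathcal C$,

$$\sum_{j\ge0}(j+1)^q|\gamma(j)|\le1.\tag{28}$$

As in Wu (2009), for $q\le1$ this gives $|\mathbb EW_i^2-l_i\sigma^2|\le2\sum_{j\ge1}\min(j,l_i)|\gamma(j)|\le2L_n^{1-q}$. So the bias is $O(L_n^{-q})$. Combine this with (11) and $\Delta_L\le L^{(\beta/2-s)_+}$.

*Lower bound in* (ii). We treat the terms of $r_n$ separately. Let $L=L_n$ and let the $\varepsilon_i$ be standard normal.

The process $X_i=c_0(\varepsilon_i+L^{-q}\varepsilon_{i-L})$ lies in $\mathcal C$ for small $c_0$, and $\sigma^2-\mathbb EV_n/v_n=2c_0^2L^{-q}$.

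For $X_i=c_0\varepsilon_i$ we have $\operatorname{var}(V_n)\asymp\sum_{k\le k_n}b_k^4\asymp nL^3$. The $\mathcal L^1$ and $\mathcal L^2$ norms of centered Gaussian quadratic forms are equivalent, which gives the term $(L/n)^{1/2}$.

The lower bound $c_0n^{-\beta}$ holds for every estimate; see the first example in Section A.4. This settles the case $2s\ge\beta$.

If $2s<\beta$, put $t^2=8(\log n)/(\alpha-2)$, $m=\lceil Lt^2\rceil$ and $\vartheta=c_0t^{-1}m^{-1/2-s}$. Define

$$Z_i=m^{-1/2}\sum_{j=0}^{m-1}\varepsilon_{i-j},\qquad\xi_i=\exp(tZ_i-\alpha t^2/2),\qquad X_i=\vartheta(\xi_i-\mathbb E\xi_i).$$

Then $\|\xi_i\|_\alpha=1$ and $\|\xi_i\|=n^{-4}$. Since $\xi_i$ is a product of independent factors and $t\le\sqrt m$, we have $\delta_j\le C\vartheta tm^{-1/2}\mathbf 1_{j<m}$. Also $\|\mathcal P_0X_j\|\le n^{-4}\mathbf 1_{j<m}$. So for small $c_0$ and large $n$ the process lies in $\mathcal C$, and $\sigma\le n^{-3}$.

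Within a block $B_k\subset[1,n]$, all covariances of the $Z_j$ are at least $1-t^{-2}$. By Jensen's inequality, every convex combination of the corresponding $\xi_j$ has $\mathcal L^\alpha$ norm at least $\exp(-\alpha/2)$. Since $\mathbb E\xi_j\le n^{-4}$, (15) gives $\|Y_k\|_r\ge C^{-1}\vartheta^2b_k^3$. There are at least $n/(CL)$ such blocks with $b_k\asymp L$, and $V_n^r\ge\sum_kY_k^r$. Therefore

$$\frac{\|V_n\|_r}{v_n}\ge\frac{(n/L)^{2/\alpha}\vartheta^2L^3}{CnL}\asymp\frac{n^{-\beta}L^{\beta-2s}}{(\log n)^{2+2s}}.$$

As $2s<1$, this completes the proof. □

**A.4. Proof of Theorem 3.** If two laws of $(X_1,\dots,X_n)$ are within total variation distance $1/2$, then under one of them the $\mathcal L^1$ error of any estimate is at least a quarter of the difference of their TAVCs. We give two such pairs, which lie in $\mathcal C$ for every $0\le s\le q$.

First, compare $X_i=0$ with i.i.d. variables that equal $\pm(2n)^{1/\alpha}/2$ with probability $1/(4n)$ each and vanish otherwise. The latter have $\mathcal L^\alpha$ norm $1/2$ and TAVC $(2n)^{-\beta}/4$, and the first $n$ of them all vanish with probability at least $1/2$.

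The second pair gives the classical Gaussian rate [compare Samarov (1977)]. Let $m=\lceil n^{1/(2q+1)}\rceil$ and let the $\varepsilon_i$ be standard normal. Compare $c_0\varepsilon_i$ with

$$X_i=c_0\Big(\varepsilon_i+m^{-q-1}\sum_{j=1}^m\varepsilon_{i-j}\Big).$$

The TAVCs differ by at least $2c_0^2m^{-q}$. The vector $(\varepsilon_{1-m},\dots,\varepsilon_0,X_1/c_0,\dots,X_n/c_0)$ is the image of a standard normal vector under a triangular matrix with unit diagonal. Its Kullback–Leibler divergence from the standard normal law is half the sum of the squared off-diagonal entries, namely $nm^{-2q-1}/2\le1/2$. Pinsker's inequality completes the lower bound.

For the upper bound, $L_n\asymp n^{1/(2q+1)}$. The third term of $r_n$ equals $n^{-\beta}$ if $2s\ge\beta$, and is at most $L_n^{-q}$ if $q\le2s<\beta$. So $r_n$ has the order in (13), and Theorem 2 gives the assertion for $\hat\sigma_n^2$.

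For $\tilde\sigma_n^2$, replacing $\bar X_n$ by zero costs $O(L_n/n)$ in $\mathcal L^r$, as in (27). The double sum then becomes $\sum_k(A_k^2+2A_{k-1}A_k)$, where $A_k=S_{B_k\cap[1,n]}(X)$ and $A_0=0$. Apply (23), with $L=2L_{2^d}$, to the terms whose right end lies in $(2^{d-1},2^d]$. Each cell of length $L$ contains a bounded number of these right ends. Summing the resulting geometric series in $d$ shows that the stochastic error is $O(r_n)$.

For the bias, note that the pair $(i-j,i)$ is included in (6) whenever $0\le j\le b_{k_i-1}$, where $b_0=0$. By (28), the absolute bias is at most

$$\frac2n\sum_{i=1}^n\sum_{j>b_{k_i-1}}|\gamma(j)|\le\frac Cn\sum_{i=1}^ni^{-q/(2q+1)}\le Cn^{-q/(2q+1)}.\qquad\square$$

**A.5. Proof of Theorem 4.** Let $\psi_n=L_n[(nL_n)^{1/2}+n^{2/\alpha}]$. Then $\psi_n\asymp v_nn^{-\beta}$ in case (i), and $\psi_n\asymp\Sigma_n$ in case (ii).

*Reductions.* For $n<n'$, the coefficients of $U_{n'}-U_n$ lie in $[0,L_{n'}^2]$ and have sum at most $L_{n'}^2(n'-n)$. So (20) gives $\|U_{n'}-U_n\|^2\le CL_{n'}^4(n'-n)$. The Rademacher–Menshov inequality and the Borel–Cantelli lemma yield $U_n=o(L_n^2n^{1/2}\log^2n)$ almost surely, and likewise $\bar X_n=o(n^{-1/2}\log^2n)$. By (27), $V_n'-V_n=o(\psi_n)$ almost surely. Since $V_n$ is nondecreasing and $\mathbb EY_k=O(b_k^2)=o(\psi_{a_k})$, it suffices to study $\sum_{i\le k}(Y_i-\mathbb EY_i)$.

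Let $m_d=L_{2^d}$ and $\mathcal K_d=\{k:2^{d-1}<a_{k+1}-1\le2^d\}$. Then $|\mathcal K_d|\asymp2^d/m_d$, and $c_0m_d\le b_k\le m_d$ for $k\in\mathcal K_d$. For these $k$, define $\tilde Y_k$ as $Y_k$ with $X$ replaced by $\tilde X$, taking $L=m_d$. Split $\mathcal K_d$ into a bounded number of families, each having at most one block end in each cell of length $m_d$. By (22),

$$\Big\|\max_{k\in\mathcal K_d}\Big|\sum_{i\in\mathcal K_d,\,i\le k}[Y_i-\tilde Y_i-\mathbb E(Y_i-\tilde Y_i)]\Big|\Big\|_r\le C\psi_{2^d}\,m_d^{\beta/2}\Theta_{m_d}.$$

Since $m_d$ grows geometrically, $\sum_dm_d^{\beta/2}\Theta_{m_d}\le C\Delta_\infty$. The maxima are thus $o(\psi_{2^d})$ almost surely, and we may replace $Y_k$ by $\tilde Y_k$.

*Removal of large values.* Apply Lemma 4 to $B_k$, $k\in\mathcal K_d$, to obtain $G_k$ and $H_k$. In the notation of its proof, write $H_k=H_k'+H_k''$, where $H_k'$ collects the terms with

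$$\eta_u\le\nu_jy_{d,j},\qquad y_{d,j}=(2^d/(j+1))^{1/\alpha}.$$

The law of $\zeta_j=\xi_1^*/\nu_j$ does not depend on $d$, and $\mathbb E\zeta_j^\alpha\le1$. Minkowski's inequality in $j$ and (21) give

$$\Big(\sum_k\frac{\mathbb E(H_k')^4}{a_k^{4/\alpha}}\Big)^{1/4}\le C\sum_j(j+1)^{\beta/2}\delta_j\Big(\mathbb E\sum_dy_{d,j}^{\alpha-4}\zeta_j^4\mathbf 1_{\zeta_j\le y_{d,j}}\Big)^{1/4},$$

$$\Big(\sum_k\frac{\mathbb E(H_k'')^2}{a_k^{2/\alpha}}\Big)^{1/2}\le C\sum_j(j+1)^{\beta/2}\delta_j\Big(\mathbb E\sum_dy_{d,j}^{\alpha-2}\zeta_j^2\mathbf 1_{\zeta_j>y_{d,j}}\Big)^{1/2}.$$

As $2<\alpha<4$, both series in $d$ are at most $C\zeta_j^\alpha$. So both right sides are at most $C\Delta_\infty$.

We have $\tilde Y_k\le3b_k[G_k^2+(H_k')^2+(H_k'')^2]$. Splitting proportionally, write $\tilde Y_k=b_k^2Z_k+Y_k'+Y_k''$, where the three terms are nonnegative and bounded by the respective terms on the right. By Lemma 4, the triples $(Z_k,Y_k',Y_k'')$ are $m$-dependent for a fixed $m\ge1$, and $\sup_k\|Z_k\|_\kappa<\infty$ for every $\kappa$. The last two displays give

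$$\sum_k\mathbb E(Y_k')^2/\psi_{a_k}^2<\infty,\qquad\sum_k\mathbb EY_k''/\psi_{a_k}<\infty.$$

By Kolmogorov's convergence theorem and Kronecker's lemma, the centered partial sums of $Y_k'$ and of $Y_k''$ are $o(\psi_{a_k})$ almost surely. It remains to treat $\Gamma_k=\sum_{i\le k}b_i^2(Z_i-\mathbb EZ_i)$.

*The main term.* In case (i), $\psi_{a_k}\ge c_0k^{1/2+\epsilon}b_k^2$ for some $\epsilon>0$. The same two results give $\Gamma_k=o(\psi_{a_k})$ almost surely.

In case (ii), note that $\|H_k\|_\alpha^2=o(b_k)$ and $\|Y_k-\tilde Y_k\|_r=o(b_k^2)$. Thus $Z_k-Y_k/b_k^2\to0$ in probability. Under (H), the process $n^{-1/2}\sum_{i\le nt}X_i$ converges weakly to $\sigma\mathbb B(t)$, where $\mathbb B$ is a standard Brownian motion [Hannan (1979); see (13) in Wu (2009)]. As $b_{k+1}\sim b_k$, the vector $(Z_k,\dots,Z_{k+m})$ converges in law to independent copies of $\sigma^2\int_0^1\mathbb B(t)^2dt$. By uniform integrability, $\operatorname{var}(Z_k)\to\sigma^4/3$ and the covariances tend to zero. Moreover,

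$$\frac{\sigma^4}3\sum_{i\le k}b_i^4\sim\Sigma_{a_k}^2.$$

Replacing $Z_i$ by $\min(Z_i,i^{1/4})$ preserves these limits and changes $\Gamma_k$ by $O(1)$ almost surely. Now divide the indices into runs of a fixed length $u$, separated by gaps of length $m$. For $u\ge m$, the sums over the runs are independent, and so are the sums over the gaps. Their total variances up to $k$ are asymptotic to $\Sigma_{a_k}^2u/(u+m)$ and $\Sigma_{a_k}^2m/(u+m)$. Each summand up to $k$ is $O(k^{-1/4}\Sigma_{a_k})$. So Lindeberg's theorem and Kolmogorov's law of the iterated logarithm apply to both sequences. Letting $u\to\infty$ proves (14). □

**A.6. Examples for Remarks 1 and 3.** Let the $X_i$ be i.i.d. and symmetric, so that the $Y_k$ are independent. At least half of the coefficients in (15) are at least $b_k/2$. Lévy's inequality gives

$$\mathbb P(Y_k\ge b_kz^2/4)\ge\tfrac18\min\{1,\ b_k\mathbb P(|X_0|\ge z)\}.\tag{29}$$

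For Remark 1, let $x_t=2^{2^t}$, $t\ge2$. At stage $t$, go through the powers of two $b\in[x_t^{1/4},x_t^{1/2})$ in increasing order, and for each lay down $x_t/b$ blocks of length $b$. Then $L_n=O(n^{1/2})$, so (9) holds. Stage $t$ contains $2^{t-2}x_t$ observations, and its blocks satisfy $v_{a_{k+1}-1}\le2x_tb_k$. Let $\mathbb P(X_0^2=tx_t)=2^{-t}/x_t$, with the remaining mass at zero. Then $\mathbb EX_0^2<\infty$. By (29), the probabilities of the events $Y_k\ge tx_tb_k/4$ add up to at least $1/32$ in each stage. Hence $\limsup V_n/v_n=\infty$ almost surely.

For Remark 3, $\mathbb E|X_0|^\alpha=\infty$ implies $\sum_kb_k\mathbb P(|X_0|\ge Aa_k^{1/\alpha})=\infty$ for every $A>0$. By (29), $\limsup Y_k/(b_ka_k^{2/\alpha})=\infty$ almost surely, while $\mathbb EY_k=o(b_ka_k^{2/\alpha})$. Therefore $|V_n-\mathbb EV_n|/(v_nn^{-\beta})$ is almost surely unbounded. For $\alpha<\alpha_p$ this rules out both the conclusion of Theorem 4(i) and the law of the iterated logarithm.
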